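\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigoh}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\aV}{V_{\mathrm{add}}}
\newcommand{\aE}{E_{\mathrm{add}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}\quad}

\title{Almost Extending Partial 1-Planar Drawings\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing extension problem provides a graph $G$ and a drawing $\cH$ of a connected subgraph $H$, and asks for a drawing of $G$ of the same kind that contains $\cH$. For 1-planar drawings, and more generally for drawings with at most $\ell\ge1$ crossings per edge, this is NP-complete even when no vertex is missing. The algorithms known for arbitrary $\cH$ need the missing part to be small.

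We show that one can come arbitrarily close to a solution in polynomial time, however large the missing part is. For every fixed $\ell$, we give a polynomial-time approximation scheme for inserting a set of edges of maximum weight into a connected $\ell$-planar drawing. We then admit any number of missing vertices of any degree, provided that each has boundedly many missing neighbors. In this setting we either determine that no extension exists, or draw all but an $\eps$-fraction of the missing edges. Both algorithms rest on a decomposition theorem in the style of Baker for two-page book embeddings whose spine must not be deleted.
\end{abstract}

\section{Introduction}

A drawing of a network often has to be completed rather than made from scratch, for instance because new connections have appeared and the picture that users already know should stay in place~\cite{MELS}. In the resulting extension problem, one receives a graph $G$, a connected subgraph $H$ and a drawing $\cH$ of $H$, and has to add the rest of $G$ to $\cH$ without violating a prescribed drawing style. For crossing-free drawings, Angelini et al.~\cite{Angelini} solved the problem in linear time.

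The situation changes as soon as crossings are permitted. A drawing is \emph{$\ell$-planar} if no edge is crossed more than $\ell$ times, and the case $\ell=1$ is among the best studied relaxations of planarity~\cite{KLM}. Recognizing 1-planar graphs is NP-complete~\cite{GB}, and hence so is the extension problem. Katheder et al.~\cite{Katheder} showed that for every $\ell\geq 1$ the extension problem stays NP-complete when all vertices are already drawn, $\cH$ is plane and biconnected, and the missing edges form a matching. They also gave a linear-time algorithm for inserting edges 1-planarly into a triangulation.

Algorithms for arbitrary $\cH$ have so far assumed that little is missing. Eiben, Ganian, Hamm, Klute and N\"ollenburg~\cite{EGHKN1} proved that extending 1-planar drawings is fixed-parameter tractable in the number $k$ of missing edges, and Ganian et al.~\cite{GHKPV} carried this over to $\ell$-planar drawings. A more permissive parameter is the vertex+edge deletion distance $\kappa$ between $G$ and $H$. The 1-planar problem is polynomial for every fixed $\kappa$~\cite{EGHKN2}, but the degree of the polynomial grows with $\kappa$; whether this can be avoided is singled out in~\cite{CGK} as arguably the main open question on parameterized drawing extension. None of these algorithms runs in polynomial time when a constant fraction of the drawing is missing.

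\subsection*{Contributions}

We remove the assumption that the missing part is small, at the price of leaving out an arbitrarily small fraction of it. The bound on the crossings is never relaxed. Our first result concerns the case where all vertices are drawn and the missing edges carry weights. The \textsc{Max $\ell$-Planar Edge Insertion} problem asks for an insertable set of edges of maximum weight.

\begin{theorem}\label{thm:edges}
For every fixed $\ell\ge 0$, \textsc{Max $\ell$-Planar Edge Insertion} has a polynomial-time approximation scheme.
\end{theorem}

We are not aware of an earlier approximation algorithm for this problem for any $\ell\ge1$. For $\ell=1$, an approximation scheme is the best one can expect, by the hardness result above. Some assumption on $H$ is also needed: for $\ell=0$ and edgeless $H$ one obtains \textsc{Maximum Planar Subgraph}, which has no such scheme unless $\mathrm{P}=\mathrm{NP}$~\cite{CFFK}.

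Next, we allow vertices to be missing. Neither their number nor the number of their neighbors in $H$ is restricted.

\begin{theorem}\label{thm:vertices}
Fix $\ell,d\ge0$ and $\eps>0$. There is a polynomial-time algorithm for instances of \textsc{$\ell$-Planar Drawing Extension} in which $G-V(H)$ has maximum degree at most $d$. It either correctly reports that no extension exists, or extends $\cH$ to an $\ell$-planar drawing that contains all vertices of $G$ and all but at most $\eps k$ of the $k$ missing edges.
\end{theorem}

As a consequence, once such an error is accepted, $\kappa$ leaves the exponent.

\begin{corollary}\label{cor:kappa}
For $\ell=1$ and arbitrary instances, the guarantee of Theorem~\ref{thm:vertices} can be achieved in time $f(\kappa,\eps)\cdot n^{f'(\eps)}$, for some functions $f$ and $f'$.
\end{corollary}

One might hope to prove these results with Baker's layering technique~\cite{Baker}, but there are two obstacles. The planar graph that has to be decomposed is the planarization of the unknown solution. Moreover, we may give up new edges but cannot delete anything from $\cH$, and a layer may cross $\cH$ so often that it cannot be guessed. We overcome both obstacles with the following theorem, which is our main technical contribution. A \emph{chord diagram} is a matching embedded in a book with two pages. It has \emph{width} at most $t$ if its chords can be recursively split in two so that every set that arises occupies at most $t$ intervals of the spine.

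\begin{theorem}\label{thm:chords}
For every $\delta\in(0,1/2)$ there is $t=2^{(1/\delta)^{\bigoh(1)}}$ such that, from every chord diagram with non-negative integer weights, one can delete chords of at most a $\delta$-fraction of the total weight and obtain a diagram of width at most $t$.
\end{theorem}

The point is that $t$ does not depend on the number of chords. Recursively applying separators loses weight at each of logarithmically many levels; we arrange that, up to a convergent sum, each chord pays at only one level.

After the definitions in Sections~\ref{sec:prelim} and~\ref{sec:problem}, we prove Theorem~\ref{thm:chords} in \textbf{Section~\ref{sec:chords}}. In \textbf{Section~\ref{sec:edges}} we prove Theorem~\ref{thm:edges}, using three ingredients:
\begin{enumerate}
\item a description of solutions as packings of bounded-size objects along a curve that runs around $\cH$;
\item a dynamic program that finds the best packing of bounded width; and
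\item Theorem~\ref{thm:chords}, which shows that such a packing is almost optimal.
\end{enumerate}
Finally, \textbf{Section~\ref{sec:vertices}} treats missing vertices.

\head{Further Related Work.}
For $\ell=0$ and $H$ a cycle, edge insertion is the two-layer planar subset problem from circuit layout, for which Cong and Liu~\cite{CongLiu} gave a $3/4$-approximation. Maximizing the number of edges inserted into a simple drawing, with no bound on the crossings per edge, is APX-hard~\cite{ADP}. Extension with few crossings in total is fixed-parameter tractable~\cite{HH}.

Several of our tools have well-known relatives. Dynamic programming over all regions of bounded complexity is used by Adamaszek and Wiese~\cite{AW} for packing rectangles, and discarding one residue class of sizes is the usual shifting argument. We use the long-path decomposition of trees~\cite{BF}. Our towers resemble Rokhlin towers in ergodic theory, and periodic interval pairings also need separate treatment in the orbit-counting algorithm of Agol, Hass and Thurston~\cite{AHT}. Sampling first and repairing rare failures afterwards is in the spirit of quasi-uniform sampling~\cite{Var}.

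\section{Preliminaries}\label{sec:prelim}

\head{Graphs and Drawings.}
Graphs are simple. As in~\cite{EGHKN1}, drawings are simple as well: two edges share at most one point, which is a common endpoint or a proper crossing, no edge runs through a vertex, and no three edges cross in one point. The \emph{planarization} of a drawing is the plane graph obtained by placing a vertex on every crossing. Algorithms receive and return drawings in this form. We work on the sphere; the point at infinity can be put back into the outer cell of $\cH$ afterwards.

We use three known results. The first follows from the theorem of Klein, Plotkin and Rao that deleting an $\bigoh(1/r)$-fraction of the edge weight of a planar graph leaves components of weak diameter $\bigoh(r)$.

\begin{fact}[\cite{KPR}]\label{fact:kpr}
For all $\delta>0$ and $\Delta$ there is $b$ such that every edge-weighted planar graph of maximum degree at most $\Delta$ can be broken into components with at most $b$ vertices by deleting at most a $\delta$-fraction of the edge weight.
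\end{fact}

\begin{fact}[\cite{PT}]\label{fact:density}
An $\ell$-planar graph on $n$ vertices has at most $5(\ell+1)n$ edges.
\end{fact}

\begin{fact}[\cite{FW}]\label{fact:fw}
Two bi-infinite periodic sequences with periods at most $P$ that agree in $2P$ consecutive positions are equal.
\end{fact}

\head{Chord Diagrams.}
The \emph{spine} is the interval $(0,1)$. A \emph{chord} is a pair of points on the spine, assigned to page $1$ or page $2$; it \emph{covers} the closed interval between its ends. A \emph{chord diagram} is a finite set $C$ of chords with distinct ends in which no two chords on the same page interleave. It has \emph{width} at most $t$ if there is a rooted binary tree with leaf set $C$ such that, for each node, the ends of the chords below that node form at most $t$ runs in the left-to-right order of all ends. Deleting chords does not increase the width.

\section{Extending $\ell$-Planar Drawings Approximately}\label{sec:problem}

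An \emph{extension} of $\cH$ is a drawing whose restriction to $H$ is $\cH$. We write $\aV=V(G)\setminus V(H)$ and $\aE=E(G)\setminus E(H)$ for the \emph{added} vertices and edges, and set $n=|V(G)|$ and $k=|\aE|$. We may assume that no added vertex is isolated in $G$, so $|\aV|\le2k$. The parameter $\kappa$ is $|\aV|$ plus the number of added edges with both endpoints in $H$.

\begin{mdframed}
\textsc{$\ell$-Planar Drawing Extension}\\
\emph{Instance:} A graph $G$ and an $\ell$-planar drawing $\cH$ of a connected subgraph $H$.\\
\emph{Task:} Compute an $\ell$-planar extension of $\cH$ to $G$, if there is one.
\end{mdframed}

\begin{mdframed}
\textsc{Max $\ell$-Planar Edge Insertion}\\
\emph{Instance:} As above with $V(H)=V(G)$, and non-negative integer weights on $\aE$.\\
\emph{Task:} Compute a set $E'\subseteq\aE$ of maximum weight for which $\cH$ has an $\ell$-planar extension to $H+E'$, together with such an extension.
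\end{mdframed}

In the second problem, $G$ need not be $\ell$-planar and the weights may be given in binary.

\section{Using Chord Deletions to Bound the Width}\label{sec:chords}

This section proves Theorem~\ref{thm:chords}. We process families of nested chords in rounds, from long families to short ones. The chords processed so far form parallel bundles, which are stacked into \emph{towers} of bounded height. A tower can be cut crosswise without harming these chords. The families of the next round glue towers into taller ones, and we have to restore the height bound by deleting \emph{new} chords only. Periodic gluings need a second kind of piece, called a \emph{coil}.

Fix an integer $q\ge2$ and set
\[ s=q^2,\qquad Q=2sq,\qquad K=(Q+1)^s,\qquad P=2sK,\qquad L=(q+3)P. \]
A further integer $D=K^{\bigoh(1)}$ is chosen in Subsection~\ref{sub:total}, and $\Lambda=D^q$. We describe a random process that \emph{discards} an $\bigoh(1/q)$-fraction of the chords in expectation. In this section, $\bigoh$ hides absolute constants only.

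We replace each chord of weight $w$ by $\Lambda w$ parallel copies, and in the end keep a chord if one of its copies survives. Hence it suffices to treat the resulting unweighted diagram. Let $W$ be its number of chords.

\subsection{Branches, Links and Rounds}

On each page, nesting turns the chords into a rooted forest. Join every non-leaf chord to a child of maximum height. The resulting paths are the \emph{branches}. The \emph{length} $|B|$ of a branch is its number of chords; by our copying, $|B|\ge\Lambda$. The \emph{span} of $B$ is a closed interval slightly larger than the one covered by its outermost chord. The choice of children gives the following.
\begin{itemize}
\item[(B1)] Spans on the same page are nested or disjoint. If the span of $B'\ne B$ is nested in that of $B$, then $|B'|<|B|$ and the span of $B'$ contains no end of a chord of $B$.
\item[(B2)] On each page, a point is covered by fewer than $\mu$ chords from branches of length less than $\mu$.
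\end{itemize}
For (B2), note that these chords are nested, and that the height of the outermost one is at most the length of its branch.

For each branch $B$, fix a continuous decreasing involution $\sigma_B$ of its span that swaps the two ends of every chord of $B$. The \emph{links} of $B$ are the pairs $\{x,\sigma_B(x)\}$ with $x\neq\sigma_B(x)$ in the interior of the span. They lie on the page of $B$ and include its chords. A \emph{walk} is a sequence of points in which consecutive points are joined by links on alternating pages. A \emph{band} is the set of links $\{x,\sigma_B(x)\}$ for all $x$ in an open interval $I$ to the left of the fixed point of $\sigma_B$. Its two \emph{sides} are $I$ and $\sigma_B(I)$.

Classify the branches by $\lfloor\log_D|B|\rfloor$. Discard the residue class modulo $q$ with the fewest chords, at most $W/q$, and ignore these branches from now on. The other classes form groups of $q-1$ consecutive values. The non-empty groups, from long branches to short ones, are the \emph{rounds} $1,2,\dots$. Thus there are numbers $\lambda_j\ge D$ with $\lambda_{j+1}\le\lambda_j/D$ such that branches of round $j$ have length in $[\lambda_j,\Lambda\lambda_j)$, and branches of later rounds have length less than $\lambda_j/D$. Let $W_j$ be the number of chords of round $j$.

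A link of a branch $B$ from rounds $1,\dots,j$ is \emph{alive in round $j$} if neither of its ends lies in the span of a shorter branch from these rounds on the same page. By (B1), all chords of these rounds are alive, and each point has at most one alive link per page.

We \emph{ban} every branch independently with probability $1/q$ and discard the chords of banned branches. Being alive does not depend on the bans. A chord $e$ of round $j$ is \emph{unlucky} if it lies on a walk of links alive in round $j$ that uses more than $s$ different branches, none of them banned.

\begin{observation}\label{obs:unlucky}
A chord is unlucky with probability at most $2(1-1/q)^{s/2}=\bigoh(1/q)$.
\end{observation}
\begin{proof}
The two maximal walks of alive links that start with $e$ are fixed in advance. If $e$ is unlucky, then on one of them the first $\lceil s/2\rceil$ different branches exist and are not banned.
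\end{proof}

\subsection{Towers and Coils}

\begin{definition}
A \emph{tower} consists of disjoint open intervals $I_1,\dots,I_h$, its \emph{strands}, and for each $i<h$ a band with sides $I_i$ and $I_{i+1}$, where the pages of the bands alternate. The maximal walks of the tower are its \emph{fibers}. We identify each fiber with its point in the \emph{base} $J=I_h$.
\end{definition}

Let $g$ be an increasing homeomorphism of $\mathbb R$. A \emph{set of seams} for $g$ consists of all fixed points of $g$ and of one orbit of $g^q$ in each component of the set of non-fixed points. It is a closed set. We say that $x$ \emph{meets} a seam if the seam lies in the closed interval between $x$ and $g(x)$.

\begin{definition}
A \emph{coil} is a tower with a homeomorphism $g$, a set of seams that contains both ends of $J$, and one more band, such that the pages alternate cyclically. For each $x\in J\cap g^{-1}(J)$, this band has a \emph{closing link} from $x\in I_h$ to the point of the fiber $g(x)$ in $I_1$. We require that if $x\neq g(x)$ meets a seam, then this link is not an undiscarded chord.
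\end{definition}

Towers and coils are called \emph{pieces}. Whenever we remove a point from a strand, we call it a \emph{cut point}; we delete its links, and we discard the chord that ends there, if any. To \emph{split} a tower at a fiber, we remove the points of that fiber. A coil can be split in the same way at a seam. In that case we also delete the closing links between the two halves, which contain no undiscarded chord.

The seams divide the base of a coil into \emph{segments}, each of which is the open interval between some $a$ and $g^q(a)$. A walk within a segment uses fewer than $q$ closing links. If we split off a segment and remove the fibers $g^i(a)$ for $0<i<q$, it becomes a tower with $qh$ strands.

After round $j$ we will have $m_j$ pieces with pairwise disjoint strands and the following properties.
\begin{itemize}
\item[(I1)] Each undiscarded chord of rounds $1,\dots,j$ is a link of a piece. Each undiscarded chord of a later round covers an interval within a single strand.
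\item[(I2)] The links of the pieces are alive in round $j$ and belong to branches that are not banned. Each piece uses at most $s$ branches.
\item[(I3)] Each walk in a piece that uses fewer than $q$ closing links has at most $Q$ links from the latest round that occurs on it.
\end{itemize}
We start with a single tower whose only strand is the spine, so $m_0=1$.

A walk as in (I3) has at most $K$ points. Indeed, it involves at most $s$ rounds, and deleting the links of the latest one leaves at most $Q+1$ walks to which (I3) applies again. In particular, every piece has at most $K$ strands, and so does every tower obtained from a segment.

During a round we also need a more general structure. A \emph{system} is a finite union of open intervals together with finitely many bands whose sides lie in this union, where sides on the same page are disjoint. Its \emph{breakpoints} are the ends of these intervals and sides, and its \emph{size} is the number of breakpoints. An \emph{$r$-breakpoint} is a point joined to a breakpoint by a walk with at most $r$ links. A system of size $m$ has at most $(2r+1)m$ of them. The \emph{itinerary} of a walk $x_0,x_1,\dots$ lists, for each link $x_ix_{i+1}$, the side of its band that contains $x_i$.

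\begin{observation}\label{obs:itin}
If an interval of a system contains no $r$-breakpoint, then all of its points start walks with the same itineraries of length at most $r$.
\end{observation}
\begin{proof}
On each page, the interval is inside a side or disjoint from all sides. In the first case its image is an interval without $(r-1)$-breakpoints, and we use induction.
\end{proof}

\begin{lemma}\label{lem:straight}
If all walks in a system have at most $r$ links, then removing all $r$-breakpoints turns the system into towers.
\end{lemma}
\begin{proof}
The removed set is closed under following links. Hence, on each page, a remaining interval either has no links or is mapped onto another remaining interval. The intervals thus form a graph of maximum degree two. It has no cycle, because walks are finite.
\end{proof}

\subsection{Processing One Round}

Consider round $j$, and write $\lambda=\lambda_j$ and
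\[ u=u_j=m_{j-1}+W_j/\lambda_j,\qquad N=qK\Lambda. \]
Branches, chords, links and sides are \emph{fresh} if they belong to round $j$, and \emph{old} if they belong to an earlier round. The \emph{singular points} are the two ends of the span and the fixed point of each fresh branch, banned or not. There are at most $3W_j/\lambda$ of them.

At every cut point of this round, we also discard the chords of later rounds that cover it. By (B2), a cut point then costs at most $2\lambda/D+1\le3\lambda/D$ chords. In Step~1 only, we additionally discard the fresh chords that cover it, so that it costs at most $2\Lambda\lambda+1$ chords.

\head{Step 1: Making the Pieces Small.}
In each piece, sort the singular points on its strands by their fibers, select every $N$-th one, and split at the selected fibers. If a selected fiber of a coil is not a seam, we instead split off its segment, turn that segment into a tower, and apply the same procedure to this tower. In total we select $\bigoh(W_j/(\lambda N))$ points, each of which causes $\bigoh(K)$ cut points. We therefore lose $\bigoh(W_j/q)$ chords. We obtain $\bigoh(u)$ pieces, which we call \emph{parts}, each with fewer than $N$ singular points. The remaining steps treat every part separately.

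\head{Step 2: Adding the Fresh Links.}
Delete the old links that are no longer alive. None of them is a chord.

If the part is a coil, let $Y$ consist of the seams that are the fiber of a singular point or an end of a segment containing such a fiber. Delete the closing link of every $x$ that meets a seam in $Y$. This loses at most one chord per seam in $Y$, which we count as the cost of a cut point. Apart from the fibers in $Y$, the coil has now fallen into smaller coils, each of which is a segment or contains no singular point. Consider one without singular points. Each of its strands lies inside a fresh span or avoids all fresh spans. If some strand lies inside a fresh span, then the band of that strand on the page of the span has disappeared entirely. Otherwise we split this coil off and set it aside as a piece for the next round.

In what remains of the part, every walk uses fewer than $q$ closing links. Hence every walk of old links has at most $K$ points, uses at most $s$ branches, and satisfies the conclusion of (I3).

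Now add all alive links of unbanned fresh branches whose two ends lie in the same strand of the part. By (I1) and Step~1, these include the undiscarded fresh chords of the part. We obtain a system $\cS$. A fresh branch contributes to $\cS$ only if its fixed point lies in the part, and every singular point accounts for $\bigoh(K)$ breakpoints. Thus $\cS$ has size $\bigoh(K(1+n'))$, where $n'$ is the number of singular points in the part. The total size over all parts is $\bigoh(Ku)$.

\head{Step 3: Extracting Coils.}
A \emph{word} is a bi-infinite periodic sequence $\omega=(\omega_i)$ of sides of $\cS$, on alternating pages, whose least period $p$ is at most $P$ and which has between $1$ and $2s$ fresh sides per period. Note that $p$ is even. Let $U_r(\omega)$ be the set of points $x_0$ that lie on a walk $x_{-r},\dots,x_r$ in $\cS$ with itinerary $\omega_{-r},\dots,\omega_{r-1}$. This set is an open interval, possibly empty, and we keep the notation $x_i$ for the points of the walk through $x=x_0$.

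Traversing the walks backwards gives the \emph{reversal} of $\omega$, which has the same sets $U_r$. A \emph{class} consists of all shifts of a word and of its reversal. No word is a shift of its own reversal. Otherwise, some side in it would be opposite to itself or to the next side; the latter is impossible because pages alternate.

A point has only two directions in which to walk. So by Fact~\ref{fact:fw}, $U_P(\omega)$ and $U_P(\omega')$ are disjoint unless $\omega'$ is $\omega$ or its reversal. Therefore a class yields $p$ disjoint intervals $U_P$, and different classes yield disjoint intervals. The ends of these intervals are $P$-breakpoints, so over all parts only $\bigoh(PKu)$ classes yield a non-empty interval.

For each such class, fix a word $\omega$ in it for which $\omega_0$ is fresh. Since $p$ is even, the map $g\colon x_0\mapsto x_p$ is increasing on $U_P(\omega)$. Extend it to an increasing homeomorphism of $\mathbb R$. In each component of its non-fixed points, choose a point $o$ and a uniformly random $i\in\{1,\dots,q\}$, and take the $g^q$-orbit of $g^i(o)$ as seams. Discard every chord $x_0x_1$ such that $x_0\in U_P(\omega)$ is not fixed and meets a seam. These chords are fresh. A given non-fixed point meets a seam with probability at most $2/q$, so the expected loss is at most $4W_j/q$.

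Call a chord of $\cS$ \emph{deep} if one of its ends lies in $U_L(\omega')$ for some word $\omega'$. Suppose that $\omega'$ is in the class of $\omega$. Then fewer than $p$ links lead from that end to a point $y\in U_{(q+2)P}(\omega)$, with the end equal to some $y_{-i}$. Both $g^{-q}(y)$ and $g^q(y)$ lie in $U_{2P}(\omega)$, and there is a seam between each of them and $y$. As there are finitely many chords, we can choose seams $a\le b$ in $U_{2P}(\omega)$ such that $[a,b]$ contains all these points $y$.

Let $J=(a,b)$. For $0\le i<p$, the interval $\{y_{-i}:y\in J\}$ lies in the set $U_P$ of a shift of $\omega$. Hence these intervals are pairwise disjoint, also across classes. If $a<b$, they form a coil with base $J$. The only links that leave this coil have the form $x_0x_1$, where $x_0\in U_P(\omega)$ and exactly one of $x_0$ and $g(x_0)$ is in $J$. Such a point $x_0$ is not fixed and meets $a$ or $b$, so none of these links is an undiscarded chord. We delete these links, make $a_{-i}$ and $b_{-i}$ cut points for $0\le i<p$, and take the coil out of the system.

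After this has been done for all classes with deep chords, no deep chord is left in the system. We keep the name $\cS$ for the system as it was before this step.

\head{Step 4: Shortening the Remaining Walks.}
Let $D'=qKL$; we will have $D\ge D'$. Cut the fresh bands of $\cS$, at links that are not chords, into smaller bands with at most $\lambda/D'$ chords each. We call these \emph{cells}; $\bigoh(D'u)$ cells suffice in total. A cell is \emph{bad} if one of its sides contains an $(L+P)$-breakpoint of $\cS$. There are $\bigoh(LKu)$ bad cells, and they contain $\bigoh(\lambda u/q)$ chords. We also ban every cell independently with probability $1/q$.

From the system left by Step~3, delete the links between cells and the links in bad or banned cells. Then delete every fresh link that starts a walk with $2s+1$ fresh links in the resulting system. Chords among deleted links are discarded.

\begin{lemma}\label{lem:short}
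A fresh chord is lost in the last deletion with probability at most $2(1-1/q)^s$.
\end{lemma}
\begin{proof}
Suppose that $e$ is lost because of a walk $x_0,x_1,\dots$ that starts with $e=x_0x_1$. Walks of old links have at most $K$ points, so the first $2s+1$ fresh links start at positions at most $2sK=P$. Their cells are neither bad nor banned.

Assume that two of them start in the same side of the same cell, at positions $i<i'$. By Observation~\ref{obs:itin}, the points $x_i$ and $x_{i'}$ have the same itineraries of length at most $L+P$ in $\cS$, in both directions. By induction on the position, the walk then extends in $\cS$ to all positions from $i-L-P$ to $i'+L+P$, and its itinerary there has period $i'-i\le P$. One period contains between $1$ and $2s$ fresh sides. Hence $x_0\in U_L(\omega)$ for some word $\omega$. So $e$ is deep, which contradicts Step~3.

The $2s+1$ links therefore lie in more than $s$ different cells, none of them banned. The two maximal walks in $\cS$ that start with $e$ do not depend on the bans of cells, and the bound follows.
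\end{proof}

By Observation~\ref{obs:itin}, the last deletion affects all or none of the links between two consecutive $(P+1)$-breakpoints of the system to which it is applied. We make these breakpoints cut points, so that we are again left with a system. Each of its walks has at most $2s$ fresh links, and hence at most $(2s+1)K$ points.

\head{Step 5: Restoring the Invariants.}
Use Lemma~\ref{lem:straight} to turn this system into towers. Then consider each of these towers, and each coil from Step~3, that uses more than $s$ branches. Delete its fresh bands and discard their chords. Each of these chords lies on a walk of $\cS$ that uses all branches of the piece, and is therefore unlucky. The piece falls apart into towers whose fibers are walks of old links, and these use at most $s$ branches.

Properties (I1) and (I2) now hold. For (I3), walks without fresh links were covered in Step~2. A walk in a new tower has at most $2s$ fresh links. A walk in a new coil with fewer than $q$ closing links uses each band at most $q$ times, and thus has at most $2sq=Q$ fresh links. This completes the round.

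\subsection{Bounding the Loss and the Width}\label{sub:total}

In Steps 2--5, the size of a system grows by the number of its cells, and a constant number of times by a factor polynomial in $K$. Hence there is an integer $F=K^{\bigoh(1)}$, \emph{independent of $D$}, with $F\geq D'$ and the following property. For a part with $n'$ singular points and $w'$ fresh chords, these steps create at most $F(1+n'+w'/\lambda)$ cut points and strands, and over all parts they create at most $Fu_j$. In particular, $m_j\le Fu_j$. We set $D=qF$.

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
We first bound the loss. The cut points of Steps 2--5 cost at most $Fu_j\cdot3\lambda_j/D=3\lambda_ju_j/q$ chords. Adding the other losses, by Observation~\ref{obs:unlucky} and Lemma~\ref{lem:short} round $j$ discards $\bigoh(\lambda_ju_j/q)$ chords in expectation. We have $\lambda_1u_1\le2W_1$, and for $j\geq2$,
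\[ \lambda_ju_j=W_j+\lambda_jm_{j-1}\le W_j+\tfrac{F}{D}\lambda_{j-1}u_{j-1}\le W_j+\tfrac12\lambda_{j-1}u_{j-1}. \]
So $\sum_j\lambda_ju_j\le4W$. Including the initial deletions, the expected loss is $\bigoh(W/q)$. We take $q=\Theta(1/\delta)$ and fix an outcome that loses at most $\delta W$ chords.

To bound the width, associate with each piece and each part the chords that are never discarded and end on its strands. By (I1), both ends of such a chord lie in the same piece. We split these sets recursively, following the process.

The parts into which Step~1 splits a piece are ordered along its base. Any union of consecutive ones occupies at most $K$ intervals, so we can halve repeatedly. A segment that became a tower is subdivided further in the same way.

A part has fewer than $N$ singular points, and hence at most $N\Lambda\lambda_j$ fresh chords. It therefore yields pieces with $\bigoh(FN\Lambda)$ strands in total. Any binary grouping of these pieces gives sets that occupy at most this many intervals.

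After the last round, every surviving chord is a link of a piece. We split a tower into sets of consecutive fibers until each set lies within one fiber, and then arbitrarily. We split a coil in the same way into segments and fibers of seams. From each segment we separate the single walk through the fibers $g^i(a)$, which leaves a tower. All these sets occupy at most $2K$ intervals.

The width is thus $\bigoh(FN\Lambda)=K^{\bigoh(q)}=2^{(1/\delta)^{\bigoh(1)}}$.
\end{proof}

\section{Inserting Many Edges into an $\ell$-Planar Drawing}\label{sec:edges}

We prove a statement that is more general than Theorem~\ref{thm:edges}, so that it can be reused in Section~\ref{sec:vertices}. An instance is \emph{$a$-prepared} if some added vertices are declared \emph{hubs} and $\aE$ is partitioned into weighted \emph{items} with at most $a$ edges each. Every item is of one of the following kinds:
\begin{enumerate}
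\item[(i)] an edge between two vertices of $H$;
\item[(ii)] an edge between a hub and a vertex of $H$;
\item[(iii)] a component of $G-V(H)$ that contains no hub, together with its edges to $H$, of which there is at least one. Its weight is its number of edges.
\end{enumerate}
Moreover, each hub has a designated \emph{home edge} of kind (ii), and home edges are pairwise disjoint. Readers interested only in Theorem~\ref{thm:edges} may ignore hubs, the docks defined below, and items of kinds (ii) and (iii).

\subsection{Slots and Objects}

Thicken the planarization of $\cH$ to a surface $\cR$ that has a disk for each vertex or crossing and a strip for each edge. Since $H$ is connected, the components of the complement of $\cR$, the \emph{faces}, are disks. We place points called \emph{slots} on the boundary of $\cR$ as follows.
\begin{itemize}
\item Across each strip we draw $\ell$ disjoint segments, the \emph{gates}. Their ends are slots.
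\item In each corner of each vertex of $H$ we place $k$ slots, the \emph{ports} of that vertex.
\item Right next to each of the slots above we reserve a short boundary arc with $k$ further slots, a \emph{dock}.
\end{itemize}
There are polynomially many slots.

An $\ell$-planar extension of $\cH$ by a set of items is \emph{normal} if the following holds. Each hub that it uses is drawn in $\cR$ right next to a dock of its own, and the home edge of that hub is drawn. The items meet $\cR$ only in gates, in segments from a port to its vertex, and in segments from a slot of a dock to the hub at that dock. No slot is used twice. The \emph{weight} of a normal extension is the total weight of its items.

\begin{lemma}\label{lem:main}
Fix $\ell$, $a$ and $\eps>0$. Given an $a$-prepared instance, one can compute in polynomial time a normal extension whose weight is at least $1-\eps$ times the maximum weight of a normal extension.
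\end{lemma}

Fix a spanning tree of the planarization of $\cH$, rooted at a vertex of $H$. Sever each strip that does not belong to the tree by a narrow \emph{slit} away from all slots. This turns $\cR$ into a disk $\cR'$. We open the boundary of $\cR'$ at a point on the disk of the root and use it as the \emph{spine}. The slots are now linearly ordered.

Let $b$ be a constant, chosen in Lemma~\ref{lem:exists}. An \emph{object} is a drawing of at most $b$ items that is a normal extension, except that home edges need not be present. Its \emph{fragments} are the components of its drawing outside $\cR$. Up to deformation, an object is described by its items, its slots, and the plane graphs of bounded size formed by its fragments. We can therefore list all objects in polynomial time. For each fragment, we join each two of its slots that are consecutive in the order of the spine by an \emph{arc}.

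Two objects are \emph{compatible} if they share no slot and no arc of one interleaves with an arc of the other. Objects drawn without common slots and without crossing each other are compatible, because the exterior of $\cR'$ is a disk. Conversely, pairwise compatible objects can be drawn in this way simultaneously. Indeed, within each face their fragments have pairwise non-interleaving sets of slots, so they can be deformed into disjoint subdisks.

Two items of kind (i) or (iii) have the same \emph{type} if they are isomorphic by a map that fixes the vertices of $H$. Such items are interchangeable. A family of pairwise compatible objects is \emph{feasible} if it satisfies the following conditions.
\begin{itemize}
\item[(C1)] For each edge $e$ of $H$, the used gates of $e$ and the crossings of $e$ in $\cH$ number at most $\ell$ in total.
\item[(C2)] Each type is used at most as often as it occurs in the instance.
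\item[(C3)] For each dock and each vertex $v$ of $H$, at most one edge joins the dock to $v$.
\item[(C4)] Each home edge is used at most once.
\item[(C5)] For each dock that is used, all edges using it belong to the same hub, and they include the home edge of that hub.
\end{itemize}
By (C4) and (C5), each hub uses at most one dock, and then by (C3) none of its edges is drawn twice. Edges from different objects do not cross. Hence a feasible family yields a normal extension of the same weight.

The conditions are local in the following sense. A \emph{site} is the set of ports of a vertex of $H$, the set of gate ends of an edge of $H$, or the set of slots of a dock. Each individual condition has a \emph{scope}, which is a non-empty set of sites:
\begin{itemize}
\item for (C1), the site of $e$;
\item for (C2), the sites of the vertices of $H$ in the type;
\item for (C3), the dock and the site of $v$;
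\item for (C4), the site of the endpoint of the home edge in $H$;
\item for (C5), the dock.
\end{itemize}
An object can affect a condition only if it uses every site in its scope. The effect of a family on a condition is captured by a \emph{summary} with polynomially many values: a counter, or for (C5) a hub and one bit, with an extra value for conflicting hubs. The summary of a union is determined by the summaries of its parts, and the empty family satisfies every condition. Finally, the number of conditions whose scope lies in a set $Z$ of sites is bounded in terms of $|Z|$ and $a$. For (C4), this is where we use that home edges are disjoint.

\subsection{Dynamic Programming}

A set of slots \emph{splits} a site if it contains some but not all of its slots. A family of objects is \emph{$t$-decomposable} if the set of all slots can be recursively partitioned in two such that
\begin{itemize}
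\item every set that arises is a union of at most $t$ intervals and splits at most $t$ of the sites used by the family; and
\item every object lies within one final set, and no two objects lie in the same one.
\end{itemize}

\begin{lemma}\label{lem:dp}
For fixed $t$, one can compute in polynomial time a feasible family that is at least as heavy as every $t$-decomposable feasible family.
\end{lemma}
\begin{proof}
A \emph{record} consists of a set $A$ of slots with at most $t$ maximal intervals, a set $Z$ of at most $t$ sites split by $A$, a set $M$ of pairs of these intervals, and a summary for each condition whose scope lies in $Z$. There are polynomially many records. A family of pairwise compatible objects inside $A$ \emph{fits} the record if
\begin{itemize}
\item $Z$ is the set of sites that it uses and that are not contained in $A$;
\item $M$ is the set of pairs of distinct intervals joined by its arcs; and
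\item it has the recorded summaries and satisfies all other conditions.
\end{itemize}

We process the records by increasing $|A|$ and store the heaviest fitting family that we find. We try the empty family, each single object, and each union of the families stored for two records whose sets $A_1,A_2$ partition $A$.

The two records determine whether such a union fits. Its objects are compatible if and only if no pair in $M_1$ interleaves with a pair in $M_2$. The set $M$ is determined by $M_1$ and $M_2$, and $Z$ consists of the sites in $Z_1\cup Z_2$ that are not contained in $A$. Now consider a condition, and suppose that the first family affects it although its scope does not lie in $Z_1$. Then some site of the scope is contained in $A_1$. So the second family does not affect the condition, the union satisfies it, and its scope does not lie in $Z$. The same holds with the roles exchanged. We may therefore treat all unrecorded summaries as empty, combine the recorded ones, and check the conditions whose scope does not lie in $Z$.

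We return the best family stored for the set of all slots, which is feasible. Let a $t$-decomposable feasible family be given, and let $A$ be a set in its recursive partition. Its objects inside $A$ fit some record for $A$. Indeed, a condition whose scope does not lie in $Z$ is either not affected by these objects, or not affected by any others. By induction along the partition, the family stored for this record is at least as heavy.
\end{proof}

\subsection{Finding a Decomposable Solution}

\begin{lemma}\label{lem:exists}
For all $\ell$, $a$ and $\eps>0$ there are $b$ and $t$ such that, for every normal extension of weight $w$, there is a $t$-decomposable feasible family of weight at least $(1-\eps)w$.
\end{lemma}
\begin{proof}
We only remove items from the given extension. Whenever we remove a home edge, we also remove the other edges of its hub, so the extension stays normal. Accordingly, an item \emph{depends} on itself and, if it has a hub, on the home edge of that hub.

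\head{Obtaining objects.}
Planarize the drawing of the items alone, ignoring $\cH$, and give each edge its own copy of every endpoint that is a hub or a vertex of $H$. This plane graph has maximum degree at most $\max(4,a)$, and each item is a connected subgraph with at most $a(\ell+1)$ edges. Give each edge the total weight of the items that depend on its item. These weights sum to at most $2a(\ell+1)w$. Apply Fact~\ref{fact:kpr} with $\delta=\eps/(4a(\ell+1))$ and remove every item that loses an edge. We lose weight at most $\eps w/2$. Among the remaining items, the components of the crossing relation have bounded size. We let $b$ be this bound and take the components as our objects. They form a feasible family, and the slots of each object are connected through its arcs and gates.

\head{Obtaining a chord diagram.}
We regard the exterior of $\cR'$ as page $1$ and its interior as page $2$. The chords are the arcs of the objects, the used gates, one tiny chord at each used slot, and the following \emph{guards}:
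\begin{itemize}
\item on page $2$, the two segments along which each strip is attached to its disks;
\item on page $1$, the two pieces of the boundary of $\cR$ that each slit has removed.
\end{itemize}
No two of these chords on the same page interleave. To make their ends distinct, we move them slightly apart within a tiny interval around each used slot.

We assign guards to sites. A dock and the root have none. For any other vertex $v$ of $H$, the guard of its site is the segment between the disk of $v$ and the strip to its parent. For an edge $e$ of $H$, let $\cR_e$ be the union of the strips of $e$ and the disks of its crossings. The boundary of $\cR_e$ is a closed curve that consists of intervals of the spine and at most $4\ell+4$ guards. These are the guards of the site of $e$.

An object \emph{needs} its own chords and the guards of all sites that it uses, so it needs a bounded number of chords. Give each chord the total weight of the items that depend on an item whose object needs this chord. These weights sum to at most $cw$, for a constant $c\ge2$. Apply Theorem~\ref{thm:chords} with $\delta=\eps/(2c)$, and let $t_0$ be the resulting width. Remove each object that needs a deleted chord. Together with the dependent items, which we take out of their objects at the very end, this loses weight at most $\eps w/2$.

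\head{Obtaining the partition.}
Assign each point of the spine to the nearest end of a surviving chord. The tree that witnesses the width then gives a recursive partition of the spine. Each set $A$ in it is a union of at most $t_0$ intervals, so it has at most $2t_0$ boundary points. It contains both or neither of the ends of each surviving chord. We count the sites split by $A$ among those whose guards all survive.
\begin{itemize}
\item A split dock contains a boundary point, so there are at most $2t_0$ of them.
\item If the site of an edge $e$ is split, then a boundary point lies on the boundary of $\cR_e$. Each point lies on at most two such curves, so there are at most $4t_0$ such edges.
\item Assign each boundary point to a node of the spanning tree: to $v$ if it lies on the disk of $v$, on the strip from $v$ to its parent, or on the part of a severed strip attached to $v$. Let $v$ be a vertex other than the root. Suppose that no point is assigned to $v$, and that points are assigned to the subtree of at most one child of $v$. Then every port of $v$ can be reached along the spine from an end of its guard without passing a boundary point, so the site of $v$ is not split. This leaves at most $4t_0+1$ vertices, including the root.
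\end{itemize}

If a remaining object has slots both inside and outside $A$, then, since it is connected through surviving chords, a boundary point lies in the tiny interval around one of its slots. So there are at most $2t_0$ such objects. For each remaining object, move all of its slots to the final set that contains its first slot. This changes each set $A$ in a bounded number of slots, and hence adds a bounded number of intervals and split sites. Because of the tiny chords, a final set contains a slot of a remaining object only if its chord belongs to that object. So it contains at most one object. The remaining family is therefore $t$-decomposable for some $t$ that depends only on $\ell$, $a$ and $\eps$.
\end{proof}

Lemma~\ref{lem:main} follows from Lemmas~\ref{lem:dp} and~\ref{lem:exists}. Note that Theorem~\ref{thm:chords} is used only in the analysis, and that the algorithm is deterministic.

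\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Make each added edge an item of kind (i). Every $\ell$-planar extension can be deformed into a normal one, since each strip is crossed at most $\ell$ times and each corner receives at most $k$ edges. Now apply Lemma~\ref{lem:main} with $a=1$.
\end{proof}

\section{Inserting Many Vertices into an $\ell$-Planar Drawing}\label{sec:vertices}

To prove Theorem~\ref{thm:vertices}, we drop a few edges so that the instance becomes prepared. We then show that vertices of high degree can be moved to docks at little cost.

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Let $\eta=\eps/6$, where we may assume $\eps<1$. Dropping added edges preserves the existence of an extension.

\head{Making the components small.}
There is a constant $\beta$ such that every non-empty $\ell$-planar graph of maximum degree at most $d$ has a non-empty set $S$ of at most $\beta$ vertices with at most $\eta|S|$ edges leaving it. To see this, apply Fact~\ref{fact:kpr} to a planarization so that at most $\eta/2$ edges are deleted per original vertex, and average over the components.

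We search for such a set $S$ in $G-V(H)$ by brute force, drop the edges from $S$ to the other added vertices, and continue with those other vertices. If a search fails, then $G$ is not $\ell$-planar and we reject. We drop at most $\eta|\aV|\le2\eta k$ edges. Afterwards, each component of $G-V(H)$ has at most $\beta$ vertices.

\head{Choosing the hubs.}
Define
\[ \Delta_0=\lceil10(\ell+d+1)/\eta\rceil,\qquad \Delta_{i+1}=\lceil3(\ell+1)\beta(d+\Delta_i)/\eta\rceil. \]
For some $i<1/\eta$, the added vertices whose number of neighbors in $H$ lies in $[\Delta_i,\Delta_{i+1})$ have at most $\eta k$ edges to $H$ in total. Drop these edges. Let $\Delta=\Delta_{i+1}$ and $a=\beta(d+\Delta_i)$. The hubs are the added vertices with at least $\Delta$ neighbors in $H$. Drop the at most $dk/\Delta\le\eta k$ edges between hubs and added vertices.

Each component of $G-V(H)$ is now a single hub, or has at most $a$ edges including those to $H$. A component without neighbors in $H$ is tested for $\ell$-planarity by brute force. We reject if the test fails, and otherwise draw the component at the end in a small empty disk. The other added edges form items; let $k'\le k$ be their number of edges. We give each item its number of edges as its weight.

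Suppose that $G$ is $\ell$-planar, and let $X$ be a set of hubs with neighborhood $X'$. By Fact~\ref{fact:density}, $\Delta|X|\le5(\ell+1)(|X|+|X'|)$, and so $|X'|\ge|X|$. By Hall's theorem, some matching covers all hubs. We compute one and use it as the home edges, or reject if there is none. The instance is now $a$-prepared.

\head{Moving the hubs to docks.}
We claim that if an extension exists, then there is a normal extension of weight at least $(1-\eta)k'$. Take an extension by all items. Deform it so that the added vertices lie outside $\cR$, and the added edges meet $\cR$ only in gates and in segments at ports. Each hub independently \emph{chooses} one of its edges uniformly at random. An added edge is \emph{hit} if it crosses a chosen edge. Remove every item with a hit edge, and remove all edges of each hub whose chosen edge or home edge is hit.

A fixed edge is hit with probability at most $\ell/\Delta$. The same bound holds for the chosen edge of a hub, because the edges of one hub do not cross each other and the other hubs choose independently. So each item is removed with probability at most $\max(a,3)\cdot\ell/\Delta\le\eta$. Fix an outcome that keeps weight at least $(1-\eta)k'$.

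The chosen edge of a remaining hub $x$ crosses no remaining added edge. Follow it from $x$ to its first slot. We slide $x$ along this curve to the dock next to that slot, and let the other edges of $x$ follow alongside and enter the dock through distinct slots. This creates no crossing, and different hubs receive different docks. The result is a normal extension, which proves the claim.

\head{Running the algorithm.}
Apply Lemma~\ref{lem:main} with error $\eta$. If the result has weight less than $(1-\eta)^2k'$, we reject; this is correct by the claim. Otherwise we add the components that were put aside, and insert each vertex that is still missing as an isolated point. At most $2\eta k+\eta k+\eta k+2\eta k=\eps k$ added edges are not drawn.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kappa}]
At most $\kappa^2$ edges join two added vertices. If $k\ge2\kappa^2/\eps$, drop these edges and apply Theorem~\ref{thm:vertices} with $d=0$ and error $\eps/2$. Otherwise, solve the instance exactly with the algorithm of Eiben et al.~\cite{EGHKN1}, which takes time $f(k)\cdot n^{\bigoh(1)}$.
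\end{proof}

\section{Concluding Remarks}

We have shown that the hardness of extending connected $\ell$-planar drawings is confined to an arbitrarily small fraction of the missing edges, as long as the missing vertices induce a graph of bounded degree. Our results are approximate, and they do not determine the exact parameterized complexity of the problem with respect to $\kappa$.

We leave open whether Theorem~\ref{thm:vertices} holds without the bound $d$. The difficulty lies in missing vertices of high degree that have no neighbor in $H$, since they have no home edge that would keep the dynamic program from drawing them twice. Moreover, the degrees of our polynomials grow very quickly with $1/\eps$. It would be interesting to determine the best width in Theorem~\ref{thm:chords}, and to know whether a running time of the form $f(\ell,\eps)\cdot n^{\bigoh(1)}$ is possible.

\end{document}
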